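\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\md}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\mean}{\mathbb E}
\DeclareMathOperator{\Mean}{\mathrm E}
\DeclareMathOperator{\prob}{\mathbb P}
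\DeclareMathOperator{\Prob}{\mathrm P}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[A sharp criterion for Green kernel asymptotics]{A sharp criterion for Green kernel asymptotics in the two-dimensional random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks among stationary ergodic conductances on $\bbZ^2$ whose effective conductivity matrix $A$ is finite, as is the case when the conductances have finite mean. We show that the potential kernel is asymptotic to a constant multiple of $\ln|x|$ if and only if $\det A>0$, and in that case we expand it, and the killed Green kernel, with an additive error $o(1)$ on each scale. Nothing is assumed about negative moments or about the geometry of the open clusters. The criterion holds under a first moment condition, whose exponents are optimal, and for every supercritical i.i.d.\ environment.
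\end{abstract}

\maketitle

\section{Introduction}
Let $E_2$ be the set of nearest neighbour edges of $\bbZ^2$ and give $\Omega:=[0,\infty)^{E_2}$ its product $\sigma$-algebra. The coordinates $\om(e)$ of $\om\in\Omega$ are the \emph{conductances}. Edges with $\om(e)>0$ are \emph{open}, the others are \emph{closed}, and $\Ci=\Ci(\om)$ is the union of all infinite open clusters. The group $\bbZ^2$ acts on $\Omega$ by $(\tau_z\om)(e):=\om(e+z)$. We fix a probability measure $\prob$ on $\Omega$, with expectation $\mean$, and let $\prob_0$ be $\prob$ conditioned on $\{0\in\Ci\}$ whenever this event has positive probability. Throughout, $|\cdot|$ is the maximum norm, $Q(z,r):=z+[-r,r]^2$ and $Q(r):=Q(0,r)$.

To define the \emph{random conductance model}, put
\begin{align*}
 L^\om f(x):=\sum_{y\sim x}\om(\{x,y\})\big(f(y)-f(x)\big),
 \qquad \mu^\om(x):=\sum_{y\sim x}\om(\{x,y\}).
\end{align*}
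Let $X$ be the constant speed random walk on $\Ci$, which has generator $(\mu^\om)^{-1}L^\om$. Its law when started at $x$ is $\Prob^\om_x$, and $p^\om_t(x,y):=\Prob_x^\om[X_t=y]/\mu^\om(y)$ is its heat kernel. In the plane the integral of the heat kernel over time typically diverges. Its place is taken by the \emph{potential kernel}
\begin{align}\label{eq:def_a}
 a^\om(x,y):=\lim_{T\to\infty}\int_0^T\big(p_t^\om(0,0)-p_t^\om(x,y)\big)\,\md t,
\end{align}
if this limit exists, and by the \emph{killed Green kernel} of a bounded set $B\subset\bbR^2$,
\begin{align*}
 g_B^\om(x,y):=\frac1{\mu^\om(y)}\int_0^\infty\Prob_x^\om[X_t=y,\ t<\tau_B]\,\md t,
 \qquad \tau_B:=\inf\{t\ge0:X_t\notin B\}.
\end{align*}

For homogeneous walks the logarithmic growth of the potential kernel is classical \cite{Sp76}. Andres, Deuschel and Slowik \cite[Theorem~1.2]{ADS20} proved that $a^\om$ exists and that $a^\om(0,x)/\ln|x|$ converges to a positive constant if $\prob$ is ergodic, the open edges form a supercritical Bernoulli percolation, and
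\begin{align}\label{eq:pq}
 \mean\big[\om(e)^p\big]<\infty,\qquad \mean\big[\om(e)^{-q};\,\om(e)>0\big]<\infty,\qquad e\in E_2,
\end{align}
for some $p,q$ with $1/p+1/q<1$. Their proof rests on Gaussian bounds and a local limit theorem for the heat kernel. We replace these hypotheses by a condition on the effective conductivity which turns out to be necessary as well as sufficient.

For an edge $e=\{x,x+e_i\}$ write $e^-:=x$, $e^+:=x+e_i$ and $\nabla f(e):=f(e^+)-f(e^-)$. A \emph{field} is a measurable map $F=(F_1,F_2)\colon\Omega\to\bbR^2$. We also view it as the random function $F(\{x,x+e_i\}):=F_i(\tau_x\om)$ on $E_2$, and call it a \emph{gradient field} if $\prob$-a.s.\ this function equals $\nabla f$ for some $f\colon\bbZ^2\to\bbR$. With $\om_i:=\om(\{0,e_i\})$ set
\begin{align*}
 \langle F,G\rangle:=\mean\big[\om_1F_1G_1+\om_2F_2G_2\big],\qquad \|F\|^2:=\langle F,F\rangle .
\end{align*}
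For $\xi\in\bbR^2$ let $\cG_\xi$ be the set of gradient fields $F\in L^1(\prob)$ with $\mean[F]=\xi$ and $\|F\|<\infty$.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item $\prob$ is stationary and ergodic under $(\tau_z)_{z\in\bbZ^2}$.
\item $\cG_\xi\ne\emptyset$ for every $\xi\in\bbR^2$.
\end{enumerate}
\end{assumption}

Part (ii) is automatic if the conductances have finite mean, because then the constant field $\xi$ lies in $\cG_\xi$. Under Assumption~\ref{ass} the formula
\begin{align}\label{eq:def_A}
 \xi\cdot A\xi=\inf_{F\in\cG_\xi}\|F\|^2
\end{align}
defines a symmetric positive semi-definite matrix $A$, the \emph{effective conductivity}. For conductances of finite mean it is the usual homogenized matrix, see Remark~\ref{rem:usual}. Let
\begin{align*}
 \bar g:=\frac1{2\pi\sqrt{\det A}}\in(0,\infty].
\end{align*}
We write $|x|_M:=(x\cdot M^{-1}x)^{1/2}$ for a positive definite matrix $M$, and
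\begin{align*}
 P_n(R):=\big\{(x,y):\ x,y\in\Ci\cap Q(Rn),\ |x-y|\ge n/R\big\},\qquad n,R\in\bbN.
\end{align*}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[(i)]
\item Suppose $\det A>0$. Then, $\prob$-a.s., there is exactly one infinite cluster, and $\dist(z,\Ci)=o(|z|)$ as $|z|\to\infty$. For $\prob_0$-a.e.\ $\om$ the limit \eqref{eq:def_a} exists for all $x,y\in\Ci$, and
\begin{align}\label{eq:log}
 \lim_{|x|\to\infty,\ x\in\Ci}\frac{a^\om(0,x)}{\ln|x|}=\bar g.
\end{align}
More precisely, there are numbers $\kappa_n=\kappa_n(\om)$ with $\max_{n\le m\le2n}|\kappa_m-\kappa_n|\to0$, and hence $\kappa_n=o(\ln n)$, such that for every $R\in\bbN$,
\begin{align}\label{eq:expansion}
 \lim_{n\to\infty}\ \sup_{(x,y)\in P_n(R)}\big|a^\om(x,y)-\bar g\ln|x-y|_A-\kappa_n\big|=0.
\end{align}
\item Suppose $\det A=0$. Then the following holds $\prob$-a.s.\ on $\{0\in\Ci\}$. If $a^\om(0,\cdot)$ exists on the cluster of the origin, then $\limsup a^\om(0,x)/\ln|x|=\infty$ as $|x|\to\infty$ in that cluster.
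\end{enumerate}
\end{theorem}

The hypotheses of (i) can be checked by looking at a supercritical set of edges only.

\begin{corro}\label{cor:moments}
Let $\prob$ be stationary and ergodic. Suppose there is a Borel set $I\subset(0,\infty)$ such that $\{e:\om(e)\in I\}$ stochastically dominates a supercritical Bernoulli bond percolation and
\begin{align}\label{eq:I}
 \mean\big[\om(e)+\om(e)^{-1};\ \om(e)\in I\big]<\infty,\qquad e\in E_2.
\end{align}
Then Assumption~\ref{ass} holds and $\det A>0$, so that Theorem~\ref{thm:main}-(i) applies. This is so in each of the following cases.
\begin{enumerate}[(a)]
\item The open edges form, or dominate, a supercritical Bernoulli percolation (for instance, all edges are open), and \eqref{eq:pq} holds with $p=q=1$.
\item The conductances are i.i.d.\ and $\prob[\om(e)>0]>1/2$.
\item The conductances are positive and have a finite range of dependence.
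\end{enumerate}
\end{corro}

Our second theorem concerns the killed walk. Let $\det A>0$, put $\Delta_A:=\sum_{i,j}A_{ij}\partial_i\partial_j$, and let $D\subset\bbR^2$ be a Jordan domain. For $y\in D$ let $H_D(\cdot,y)$ solve $\Delta_AH=0$ in $D$ with boundary values $\bar g\ln|\cdot-y|_A$. Then $G_D(x,y):=H_D(x,y)-\bar g\ln|x-y|_A$ is the Dirichlet Green function of $-\Delta_A$.

\begin{theorem}\label{thm:killed}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[(i)]
\item Whether or not $\det A>0$, we have $\prob$-a.s., for every $x\in\Ci$,
\begin{align*}
 \lim_{n\to\infty}\frac{g^\om_{Q(n)}(x,x)}{\ln n}=\bar g .
\end{align*}
\item Suppose $\det A>0$. Then, $\prob_0$-a.s., for every Jordan domain $D$ and compact $K\subset D$,
\begin{align}\label{eq:killed}
 g^\om_{nD}(x,y)=\bar g\ln n+\kappa_n+H_D(x/n,y/n)-a^\om(x,y)+o(1)
\end{align}
uniformly in $x\in\Ci\cap nD$ and $y\in\Ci\cap nK$. In particular, for every $\ve>0$ we have $g_{nD}^\om(x,y)=G_D(x/n,y/n)+o(1)$ uniformly over such $x,y$ with $|x-y|\ge\ve n$.
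\end{enumerate}
\end{theorem}

\begin{remark}
(i) \emph{Comparison with \cite{ADS20}.} Let $\lambda_n(z)$ be a point of $\Ci$ closest to $nz$. By Theorem~\ref{thm:main}-(i), $\lambda_n(z)=nz+o(n)$ locally uniformly in $z$, so \eqref{eq:log} gives $a^\om(0,\lambda_n(z))/\ln n\to\bar g$ uniformly on annuli. Thus case (a) of Corollary~\ref{cor:moments} contains \cite[Theorem~1.2]{ADS20}, and in particular the two constants agree. The expansion \eqref{eq:expansion} lets both points move and identifies the angular dependence.

(ii) \emph{Optimality.} In case (a) neither exponent can be lowered below $1$, even if the other one is infinite. The bound $\kappa_n=o(\ln n)$ cannot be improved, even among uniformly elliptic ergodic environments. Both facts are proved in Theorem~\ref{thm:sharp}.

(iii) \emph{Ergodic environments.} When all edges are open, an invariance principle \cite{Bi11} and an oscillation inequality for harmonic functions \cite{BS22} are known for $p=q=1$, and a local limit theorem for the variable speed walk is known for $p,q>1$ \cite{BS22}. The convergence to $G_D$ was obtained by Andres, Slowik and Sokol \cite{ASS25}, in all dimensions and for strongly regular domains. In the plane they need $1/p+1/q<2$ on the full lattice. On clusters they need at least $1/p+1/q<1$, together with volume, isoperimetric and distance estimates. To our knowledge, \eqref{eq:log} is new in each of the cases (a)--(c), and no necessary and sufficient condition was known.

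(iv) \emph{Independent conductances.} \v Cern\'y \cite{Ce11} proved logarithmic asymptotics for the killed Green kernel of i.i.d.\ conductances bounded away from zero. For supercritical i.i.d.\ conductances in $\{0\}\cup[\lambda,1]$, Dario and Gu \cite[Theorem~2]{DG21} expand the potential kernel with a constant term and an error $O(|x|^{-1+\delta})$. In that class their estimate is finer than ours. By (ii) it has no analogue for ergodic environments.
\end{remark}

The proofs use no heat kernel estimates. The main step is to show that the discrete conjugates of the harmonic coordinates are asymptotically linear. If $\det A>0$, they therefore give an approximate coordinate system on the dual lattice. Level lines of functions of these coordinates are open circuits, and among them we find circuits along which a given function of small energy varies little. Together with the maximum principle, this is all the regularity we need.

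Several ingredients have a history. Harmonic coordinates go back to Kozlov \cite{Ko85}, and the selection of circuits is the length--area method of Courant and Lebesgue, see \cite{Du62} for networks. Gwynne, Miller and Sheffield \cite{GMS22} prove an invariance principle assuming that both a planar network and its dual are embedded with finite specific energy; here the dual embedding is constructed from $\det A>0$. Planar div--curl lemmas, and uniformly convergent competitors obtained by truncation, appear in high contrast homogenization \cite{BC07,BBC09}. Potential kernels of general recurrent networks, and the role of their uniqueness, are studied in \cite{BvE24,NP25}.

Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:killed}. Corollary~\ref{cor:moments} and the optimality statements are proved in Section~\ref{sec:moments}. The letter $c$ stands for positive constants whose value may vary, while $c_1,c_2$ are fixed.

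\section{Green kernel asymptotics under finite effective conductivity}\label{sec:proofs}

Assumption~\ref{ass} is in force in this section, and we drop the superscript $\om$. For $B\subset\bbR^2$ let $\cE_B(u):=\sum_{e\subset B}\om(e)\nabla u(e)^2$, and let $\cE:=\cE_{\bbR^2}$. Functions defined on a part of $\bbZ^2$ are extended by zero, and $u$ is \emph{harmonic} at $x$ if $Lu(x)=0$. The gradient and Hessian of a function $\vp$ on $\bbR^2$ are written $\partial\vp$ and $\partial^2\vp$.

The \emph{face} $x+[0,1]^2$ is labelled by $x$. The faces are the vertices of the dual lattice, two of them being adjacent if they share an edge. A \emph{circuit} is a simple closed lattice path. It \emph{encloses} the points in the bounded component of its complement. We shall use a standard planar fact: a finite connected component $W$ of a set $W'$ of faces is surrounded by a circuit, its \emph{outer boundary}, each edge of which has a face of $W$ on the inside and a face not in $W'$ on the outside. The same holds with the lattice and its dual exchanged.

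\subsection{Harmonic coordinates and open circuits}
We begin with the form of the ergodic theorem that we need. It will be applied to countably many variables $Z$ only, so one null set covers all applications.

\begin{lemma}\label{lem:erg}
Let $Z\in L^1(\prob)$. The following hold for $\prob$-a.e.\ $\om$.
\begin{enumerate}[(i)]
\item For all compactly supported Riemann integrable $\vp\colon\bbR^2\to\bbR$, we have $n^{-2}\sum_x\vp(x/n)Z(\tau_x\om)\to\mean[Z]\int\vp$.
\item For all $R$ and all sets $S_n\subset Q(Rn)\cap\bbZ^2$ with $\#S_n=o(n^2)$, we have $\sum_{x\in S_n}|Z(\tau_x\om)|=o(n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $Z\ge0$. The multiparameter ergodic theorem \cite[Chapter~6]{Kr85} gives (i) for indicators of rational rectangles with a corner at $0$. Taking linear combinations gives it for step functions on rational rectangles, and a general $\vp$ is squeezed between two of those. For (ii) use $Z\le m+Z\ind_{\{Z>m\}}$, apply (i) to the last term, and let $m\to\infty$.
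\end{proof}

The fields with $\|F\|<\infty$ form a Hilbert space once we identify fields that agree a.s.\ on open edges. Each $\cG_\xi$ is a translate of the subspace $\cG_0$, so all its elements have the same orthogonal projection $V^\xi$ onto $\cG_0^\perp$. We set $V^\xi:=0$ on closed edges. The field $V^\xi$ is linear in $\xi$ and is the element of least norm in the closure of $\cG_\xi$. Hence \eqref{eq:def_A} does define a matrix, and
\begin{align}\label{eq:AV}
 \langle F,V^\xi\rangle=\langle V^\zeta,V^\xi\rangle=\zeta\cdot A\xi,\qquad F\in\cG_\zeta.
\end{align}
On open edges $V^\xi$ is an a.s.\ limit of gradient fields, so its circulation around each open circuit vanishes. Thus there is $\Phi^\xi\colon\bbZ^2\to\bbR$ with $\nabla\Phi^\xi=V^\xi$ on open edges.

Let $J^\xi_i:=\om_iV_i^\xi$ be the current, and for a field $J$ put $\dv J:=\sum_i(J_i-J_i\circ\tau_{-e_i})$. Take $\phi:=\operatorname{sgn}(\dv J^\xi)\ind_{\{\mu(0)\le m\}}$ and $F_i:=\phi\circ\tau_{e_i}-\phi$. Both $\om_i\phi^2$ and $\om_i(\phi\circ\tau_{e_i})^2$ are bounded by $m$. Hence $F\in\cG_0$, and stationarity gives $0=\langle F,V^\xi\rangle=-\mean[\phi\dv J^\xi]$. As $m$ is arbitrary, $\dv J^\xi=0$. So $\Phi^\xi$ is harmonic everywhere, and in particular $V^\xi=0$ on finite clusters. We write $\mathbf\Phi:=(\Phi^{e_1},\Phi^{e_2})$ and $\mathbf V(e):=(V^{e_1}(e),V^{e_2}(e))$.

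We do not know that $V^\xi$ or $J^\xi$ is integrable. We therefore start with the elements of $\cG_\xi$, whose primitives become uniformly close to linear after a small modification.

\begin{lemma}\label{lem:trunc}
Let $F\in\cG_\xi$. For $\prob$-a.e.\ $\om$ there are functions $f_n\colon Q(n)\cap\bbZ^2\to\bbR$ such that $\max_x|f_n(x)-\xi\cdot x|=o(n)$, $|\nabla f_n|\le|F|$ on every edge of $Q(n)$, and $\nabla f_n=F$ on all but $o(n^2)$ edges of $Q(n)$.
\end{lemma}

\begin{proof}
Write $F=\nabla f$ and $h_n(x):=f(x)-m_n-\xi\cdot x$, where the constant $m_n$ is chosen so that $\hat h_n(z):=h_n(\lfloor nz\rfloor)/n$ has integral zero over $(-2,2)^2$. By Lemma~\ref{lem:erg}-(i), applied to $|F_i-\xi_i|$ and $F_i-\xi_i$, the distributional gradients of $\hat h_n$ have bounded mass on this square and tend weakly to zero. The Poincar\'e inequality and the compact embedding of $BV$ in $L^1$ \cite[Chapter~5]{EG92} imply $\hat h_n\to0$ in $L^1((-2,2)^2)$. So for fixed $\ve>0$ the set $S_n$ of lattice points of $Q(2n)$ with $|h_n|>\ve n$ has $o(n^2)$ elements.

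Call a row or column of $Q(2n)$ \emph{good} if $|h_n|\le2\ve n$ on it. A line which is not good either lies in $S_n$, or the sum of $|\nabla h_n|$ over its edges touching $S_n$ is at least $\ve n$. By Lemma~\ref{lem:erg}-(ii), all but $o(n)$ lines are good. For large $n$ the good lines therefore divide a rectangle containing $Q(n)$ into closed rectangular cells of diameter at most $\ve n$. On a cell $C$ let $f_n$ be the nearest point projection of $f-m_n$ onto the interval
\begin{align*}
 \Big[\min_{x\in C}\xi\cdot x-2\ve n,\ \max_{x\in C}\xi\cdot x+2\ve n\Big].
\end{align*}
The projection changes nothing where $|h_n|\le2\ve n$. Hence the definitions agree on the boundaries of cells, and $\nabla f_n=F$ on edges not touching $S_n$. Every edge lies in a cell and projections are $1$-Lipschitz, so $|\nabla f_n|\le|F|$. Finally $|f_n(x)-\xi\cdot x|\le2(1+|\xi|)\ve n$. Now let $\ve=\ve_n$ tend to zero sufficiently slowly.
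\end{proof}

This provides cut-off functions adapted to the environment.

\begin{lemma}\label{lem:cutoff}
Let $F^i\in\cG_{e_i}$, $i=1,2$, and $M_{ij}:=\langle F^i,F^j\rangle$. For $\prob$-a.e.\ $\om$ and every $\vp\in C_c^1(\bbR^2)$ there are finitely supported functions of the form $\eta_n(x)=\vp(x/n+o(1))$, with $o(1)$ uniform in $x\in\bbZ^2$, such that $\cE(\eta_n)\to\int\partial\vp\cdot M\partial\vp$.
\end{lemma}

\begin{proof}
Choose $R\in\bbN$ such that $\vp$ is supported in $Q(R-1)$, and let $f^i_{Rn}$ be given by Lemma~\ref{lem:trunc} for $F^i$. Put $\eta_n:=\vp(f^1_{Rn}/n,f^2_{Rn}/n)$ on $Q(Rn)$ and $\eta_n:=0$ elsewhere. For large $n$ this function vanishes near the boundary of $Q(Rn)$. By the mean value theorem, uniformly in $e\subset Q(Rn)$,
\begin{align*}
 n\nabla\eta_n(e)=\sum_{i=1}^2\big(\partial_i\vp(e^-/n)+o(1)\big)\nabla f^i_{Rn}(e).
\end{align*}
Square, multiply by $\om(e)$ and sum. By Lemma~\ref{lem:erg}-(ii), replacing $\nabla f^i_{Rn}$ by $F^i$ costs $o(n^2)$, and Lemma~\ref{lem:erg}-(i) gives the limit.
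\end{proof}

\begin{lemma}\label{lem:res}
$\prob$-a.s., $\liminf_n g_{Q(n)}(x,x)/\ln n\ge\bar g$ for all $x\in\Ci$. Moreover, for each finite set there are finitely supported $\eta\colon\bbZ^2\to[0,1]$, equal to $1$ on that set, with $\cE(\eta)$ arbitrarily small.
\end{lemma}

\begin{proof}
Fix a rational $\delta>0$ and put $N:=A+\delta\,\mathrm{Id}$ and $\beta:=2\pi(1+\delta)\sqrt{\det N}$. Choose $F^i$ so close to $V^{e_i}$ that $M\le N$ in Lemma~\ref{lem:cutoff}. By smoothing a truncation of $1-\log_2|z|_N$ we find $\vp\in C^1_c(\bbR^2)$ with values in $[0,1]$, equal to $1$ near $\{|z|_N\le1\}$ and supported in $\{|z|_N<2\}$, with $\int\partial\vp\cdot N\partial\vp<\beta/\ln2$. For all $k$ beyond some $k_0$, the corresponding $\eta_{2^k}$ has energy at most $\beta/\ln2$, and its gradient is supported on edges inside $\{2^k<|z|_N<2^{k+1}\}$. These sets are disjoint, so
\begin{align*}
 \eta:=\frac1{m-k_0}\sum_{k=k_0}^{m-1}\eta_{2^k}
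 \qquad\text{satisfies}\qquad \cE(\eta)\le\frac{\beta}{(m-k_0)\ln2}.
\end{align*}
Also $\eta=1$ on $\{|z|_N\le2^{k_0}\}$ and $\eta=0$ on $\{|z|_N\ge2^m\}$. Since $k_0$ may be increased, the second claim follows. For the first, take $m=\log_2n-O(1)$ in the Dirichlet principle
\begin{align*}
 g_{Q(n)}(x,x)^{-1}=\min\big\{\cE(\eta):\eta(x)=1,\ \eta=0\text{ outside }Q(n)\big\},
\end{align*}
and let $\delta\downarrow0$.
\end{proof}

Since $\dv J^\xi=0$, there is a function $\Psi^\xi$ on the faces, the \emph{conjugate} of $\Phi^\xi$, with $\Psi^\xi(0)=0$ and
\begin{align}\label{eq:stream}
 \Psi^\xi(x)-\Psi^\xi(x-e_2)=J_1^\xi(\tau_x\om),\qquad
 \Psi^\xi(x-e_1)-\Psi^\xi(x)=J^\xi_2(\tau_x\om).
\end{align}
In words, the current along an oriented edge is the value of $\Psi^\xi$ on its left minus the value on its right.

\begin{lemma}\label{lem:stream}
Let $\xi\in\bbR^2$ and $j:=A\xi$. Then, $\prob$-a.s., $\Psi^\xi(x)=j_1x_2-j_2x_1+o(|x|)$ as $|x|\to\infty$.
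\end{lemma}

\begin{proof}
We omit the superscript $\xi$.

\emph{Step 1.} Each face $x$ is joined to infinity by a dual path in $\{\Psi\ge\Psi(x)\}$. Otherwise its component in this set is finite. Traverse the outer boundary of that component anticlockwise. By \eqref{eq:stream} the current is strictly positive along each step. So the circuit is open and $\Phi$ increases strictly all the way round it, which is absurd. In the same way $x$ is joined to infinity in $\{\Psi\le\Psi(x)\}$. Consequently, the values of $\Psi$ inside a dual circuit lie between its minimum and its maximum on that circuit.

\emph{Step 2.} We claim that, with $c$ independent of $z\in\bbR^2$ and $r>0$,
\begin{align}\label{eq:lip}
 \limsup_{n\to\infty}\frac1n\osc_{Q(nz,rn)}\Psi\le cr.
\end{align}
Fix $F^i\in\cG_{e_i}$ and $\vp\in C_c^1(\bbR^2)$ with $\ind_{Q(2)}\le\vp\le\ind_{Q(3)}$. Let $\eta_n$ be given by Lemma~\ref{lem:cutoff} for $\vp((\cdot-z)/r)$. By scale invariance, $\lim_n\cE(\eta_n)$ does not depend on $z$ or $r$. For large $n$ we have $\eta_n=1$ on $Q(nz,3rn/2)$. For $t\in(0,1)$, the outer boundary of the component of $\{\eta_n>t\}$ containing this square is a dual circuit. It crosses only edges $e$ with $\min_e\eta_n\le t<\max_e\eta_n$. By Step~1, the oscillation in \eqref{eq:lip} is at most the sum of $|J(e)|$ over all such edges. Integrating over $t$ gives
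\begin{align*}
 \osc_{Q(nz,rn)}\Psi\le\sum_e|J(e)|\,|\nabla\eta_n(e)|
 \le\Big(\sum_{e\subset Q(nz,4rn)}\om(e)V(e)^2\Big)^{1/2}\cE(\eta_n)^{1/2},
\end{align*}
and \eqref{eq:lip} follows from Lemma~\ref{lem:erg}-(i).

\emph{Step 3.} By \eqref{eq:lip} and the Arzel\`a--Ascoli argument, every subsequence of $\Psi(\lfloor n\,\cdot\rfloor)/n$ has a further subsequence that converges locally uniformly to a continuous $\psi$ with $\psi(0)=0$. It remains to identify $\psi$. Let $\zeta\in\{e_1,e_2\}$, $F\in\cG_\zeta$, $\vp\in C_c^\infty(\bbR^2)$ and $\vp_n:=\vp(\cdot/n)$, and abbreviate $F_i(x):=F_i(\tau_x\om)$. As $F$ is a gradient field, $F_1(x)+F_2(x+e_1)=F_2(x)+F_1(x+e_2)$. Inserting \eqref{eq:stream} and summing by parts, we therefore get
\begin{align*}
 \sum_x\vp_n(x)\,(F\cdot J)(\tau_x\om)
 =\sum_x\Psi(x)\Big[&\big(\vp_n(x+e_1)-\vp_n(x)\big)F_2(x+e_1)\\
 &-\big(\vp_n(x+e_2)-\vp_n(x)\big)F_1(x+e_2)\Big].
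\end{align*}
Both $F$ and $F\cdot J$ are integrable, and $\mean[F\cdot J]=\zeta\cdot j$ by \eqref{eq:AV}. Divide by $n^2$ and use Lemma~\ref{lem:erg}-(i) and the uniform convergence. This yields
\begin{align*}
 \zeta\cdot j\int\vp=\int\psi\,(\zeta_2\partial_1\vp-\zeta_1\partial_2\vp).
\end{align*}
Hence $\partial_2\psi=j_1$ and $\partial_1\psi=-j_2$ as distributions, so $\psi(z)=j_1z_2-j_2z_1$.
\end{proof}

Let $\Ann(z,\rho):=\{x\in\bbR^2:\rho<|x-z|<2\rho\}$. We say that a statement holds \emph{for all macroscopic $(z,\rho)$} if for every $R$ there is $\rho_0<\infty$, depending on $\om$ and $R$, such that it holds whenever $\rho\ge\rho_0$ and $|z|\le R\rho$. The next lemma is the place where non-degeneracy is turned into geometry.

\begin{lemma}\label{lem:circuits}
Suppose $\det A>0$. There are constants $c_1$ and $c_2(\ve)$, $\ve\in(0,1)$, such that the following hold $\prob$-a.s.
\begin{enumerate}[(i)]
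\item For all macroscopic $(z,\rho)$, every $u\colon\bbZ^2\to\bbR$ admits an open circuit $\gamma\subset\Ann(z,\rho)$ which encloses $Q(z,\rho)$ and satisfies $\osc_\gamma u\le c_1\cE_{\Ann(z,\rho)}(u)^{1/2}$.
\item Let $\ve\in(0,1)$. For all macroscopic $(z,\rho)$, every $u\colon\bbZ^2\to\bbR$ admits a connected union $\Gamma\subset Q(z,2\rho)$ of open circuits of diameter at most $\ve\rho$, such that each point of $Q(z,\rho)$ is enclosed by one of them and $\osc_\Gamma u\le c_2(\ve)\,\cE_{Q(z,2\rho)}(u)^{1/2}$.
\item There is exactly one infinite cluster, and $\dist(z,\Ci)=o(|z|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:stream} with $\xi=-A^{-1}e_2$ and $\xi=A^{-1}e_1$. The two conjugates form a map $\mathbf\Psi$ from the faces to $\bbR^2$ with $\mathbf\Psi(x)=x+o(|x|)$. Its jump across an edge $e$ is at most $c\,\om(e)|\mathbf V(e)|$. Take a Lipschitz function $\vp$ with $\ind_{Q(4/3)}\le\vp\le\ind_{Q(5/3)}$ and put $\chi:=\vp((\mathbf\Psi-z)/\rho)$. For all macroscopic $(z,\rho)$, we have $\chi=1$ on faces meeting $Q(z,\rho)$, and $\chi=0$ on faces not contained in the interior of $Q(z,2\rho)$. So the absolute value $[\chi](e)$ of the jump of $\chi$ across $e$ satisfies
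\begin{align}\label{eq:jump}
 [\chi](e)\le c\,\rho^{-1}\om(e)\,|\mathbf V(e)|\,\ind_{\{e\subset\Ann(z,\rho)\}}.
\end{align}
For $t\in(0,1)$ let $\gamma_t$ be the outer boundary of the component of $\{\chi>t\}$ that covers $Q(z,\rho)$. By \eqref{eq:jump} it is open and lies in $\Ann(z,\rho)$. An edge $e$ belongs to $\gamma_t$ for a set of $t$ of measure at most $[\chi](e)$. Hence
\begin{align*}
 \int_0^1\osc_{\gamma_t}u\,\md t\le\sum_e[\chi](e)|\nabla u(e)|
 \le\frac c\rho\Big(\sum_{e\subset Q(z,2\rho)}\om(e)|\mathbf V(e)|^2\Big)^{1/2}\cE_{\Ann(z,\rho)}(u)^{1/2}.
\end{align*}
If $|z|\le R\rho$ and $n=\lceil\rho\rceil$, then $Q(z,2\rho)\subset Q(nk,3n)$ for one of the finitely many $k\in\bbZ^2$ with $|k|\le R+1$. By Lemma~\ref{lem:erg}-(i), the sum in brackets is thus at most $c\rho^2$ for large $\rho$, with $c$ independent of $R$. So one of the circuits $\gamma_t$ has the required property.

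(ii) Let $N:=\lceil2/\ve\rceil$ and $r:=\rho/(2N)$. The squares $Q_k:=Q(z+2rk,r)$, with $k\in\bbZ^2$ and $|k|\le N$, cover $Q(z,\rho)$. Let $\gamma_k$ be the circuit around $Q_k$ given by (i). Its diameter is at most $4r\le\ve\rho$. If $k\sim k'$, then the interiors of $\gamma_k$ and $\gamma_{k'}$ overlap. Neither contains the other, because $Q_{k'}\not\subset Q(z+2rk,2r)$ and vice versa. Hence the two circuits meet. So $\Gamma:=\bigcup_k\gamma_k$ is connected, and we may take $c_2(\ve)=(2N+1)^2c_1$.

(iii) By (i) there is an open circuit $\gamma^k$ around the origin in $\Ann(0,2^k)$ for all large $k$. The set $\Gamma$ from (ii) with $z=0$, $\rho=2^{k+2}$ and $\ve=1/4$ meets both $Q(2^k)$ and the complement of $Q(2^{k+2})$, so it joins $\gamma^k$ to $\gamma^{k+1}$. Thus an infinite cluster exists. It is unique, since any infinite cluster meets all but finitely many $\gamma^k$. An open circuit that encloses a point of $\Ci$ lies in $\Ci$. Hence, for $z=0$, any $\ve$ and all large $\rho$, we have $\Gamma\subset\Ci$, and every point of $Q(\rho)$ is within distance $\ve\rho$ of $\Ci$.
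\end{proof}

As a first consequence, the corrector is uniformly sublinear.

\begin{lemma}\label{lem:sublinear}
Suppose $\det A>0$. Then, $\prob$-a.s., $\mathbf\Phi(x)=x+o(|x|)$ as $|x|\to\infty$ in $\Ci$.
\end{lemma}

\begin{proof}
Let $\xi\in\{e_1,e_2\}$ and let $\ve,\delta\in(0,1)$ be rational. Choose $F\in\cG_\xi$ with $\|F-V^\xi\|\le\delta$, and put $u:=\Phi^\xi-f_{2n}$ with $f_{2n}$ from Lemma~\ref{lem:trunc}. On the $o(n^2)$ edges of $Q(2n)$ where $\nabla f_{2n}\ne F$ we have $\om(\nabla u)^2\le2\om\,((V^\xi)^2+F^2)$. So Lemma~\ref{lem:erg} gives $\cE_{Q(2n)}(u)\le(16\delta^2+o(1))n^2$. For the set $\Gamma$ given by Lemma~\ref{lem:circuits}-(ii) with $(z,\rho)=(0,n)$ it follows that
\begin{align*}
 \osc_{x\in\Gamma}\big(\Phi^\xi(x)-\xi\cdot x\big)\le\big(4c_2(\ve)\delta+o(1)\big)n.
\end{align*}
Each $x\in\Ci\cap Q(n)$ is enclosed by a circuit in $\Gamma$ that lies in $Q(x,\ve n)$. By the maximum principle, $\Phi^\xi(x)$ is between the extreme values of $\Phi^\xi$ on this circuit. Therefore
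\begin{align*}
 \limsup_{n\to\infty}\frac1n\osc_{x\in\Ci\cap Q(n)}\big(\Phi^\xi(x)-\xi\cdot x\big)\le4c_2(\ve)\delta+2\ve .
\end{align*}
Let $\delta\downarrow0$ and then $\ve\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $y\in\Ci$. A \emph{potential with pole $y$} is a function $u\ge0$ on the cluster of $y$ with $u(y)=0$ and $Lu=\ind_{\{y\}}$. If $B\ni y$ is bounded, then $g_B(\cdot,y)+u$ is harmonic in $B$ and equals $u$ outside $B$. Hence, on the cluster of $y$,
\begin{align}\label{eq:green_pot}
 g_B(x,y)=\Mean_x\big[u(X_{\tau_B})\big]-u(x).
\end{align}
We shall find the asymptotics of an arbitrary potential and deduce that there is only one for each pole. The link with \eqref{eq:def_a} is the following lemma, which uses only the stationarity of $\prob$.

\begin{lemma}\label{lem:limitpoints}
$\prob$-a.s., for every $y\in\Ci$, the functions
\begin{align*}
 u_T^y(x):=\int_0^T\big(p_t(y,y)-p_t(x,y)\big)\,\md t
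\end{align*}
are bounded in $T$ at each point of the cluster of $y$, and each of their pointwise limit points as $T\to\infty$ is a potential with pole $y$.
\end{lemma}

\begin{proof}
Almost surely every infinite cluster $C$ has $\mu(C)=\infty$. Indeed, let $m(x,y):=\mu(y)/\mu(C)$ if $x,y$ lie in the same infinite cluster $C$ and $\mu(C)<\infty$, and $m(x,y):=0$ otherwise. By stationarity $\mean\sum_xm(x,0)=\mean\sum_ym(0,y)\le1$, whereas $\sum_xm(x,0)=\infty$ if the origin lies in such a cluster. So the walk is not positive recurrent, and $p_T(x,y)\to0$.

By the strong Markov property at the hitting time of $y$ we have $u^y_T\ge0$. Clearly $u_T^y(y)=0$, and the backward equation gives $Lu_T^y(x)=\ind_{\{y\}}(x)-\mu(x)p_T(x,y)$. In particular $\om(\{x,x'\})u_T^y(x')\le1+\mu(x)u_T^y(x)$ for $x'\sim x$. Boundedness follows by induction along open paths from $y$, and we may pass to the limit in the equation.
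\end{proof}

\begin{lemma}\label{lem:apriori}
Suppose $\det A>0$. The following hold $\prob$-a.s.
\begin{enumerate}[(i)]
\item For every potential $u$ and $0\le s<t$, the truncation $v:=(u\vee s)\wedge t$ satisfies $\cE(v)\le t-s$. In particular $\cE_B(u)\le\osc_{B\cap\Ci}u$ for bounded $B$.
\item For all macroscopic $(y,\rho)$ with $y\in\Ci$, every potential with pole $y$ has oscillation at most $c_2(1/5)^2$ on $\{x\in\Ci:\rho/4\le|x-y|\le\rho\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In this part we orient the edges so that $u(e^+)\ge u(e^-)$. Let $y$ be the pole and $w:=t-v$, and let $\eta$ be finitely supported with $0\le\eta\le1$ and $\eta(y)=1$. We test $Lu=\ind_{\{y\}}$ against $w\eta^2$. Since $\nabla(w\eta^2)=-\eta(e^-)^2\nabla v+w(e^+)\nabla(\eta^2)$ and $\nabla u\nabla v\ge(\nabla v)^2$, we obtain
\begin{align}\label{eq:cacc}
 Y:=\sum_e\om\,\eta(e^-)^2(\nabla v)^2\le t-s+\sum_e\om\,w(e^+)\,\nabla u\,\nabla(\eta^2).
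\end{align}
If $w(e^+)>0$, then $u<t$ at both ends of $e$. So $0\le w(e^+)\nabla u\le t\,\nabla(u\wedge t)$.

First let $s=0$. From $\nabla(\eta^2)=2\eta(e^-)\nabla\eta+(\nabla\eta)^2$ we get $Y\le t+2t\sqrt{Y\cE(\eta)}+t^2\cE(\eta)$. By Lemma~\ref{lem:res} we can let $\eta\to1$ pointwise with $\cE(\eta)\to0$. Fatou's lemma then gives $\cE(u\wedge t)\le t$. For general $s$, the last sum in \eqref{eq:cacc} is now at most $2t\sqrt{t\,\cE(\eta)}$, and the same limit gives $\cE(v)\le t-s$.

(ii) Let $u$ have pole $y$ and let $x\in\Ci$. For finite $W\subset\Ci$, the sum $\sum_WLu$ equals the sum of $\om(\{b,b'\})(u(b')-u(b))$ over the open edges with $b\in W$, $b'\notin W$, and such edges exist if $W\neq\emptyset$. If the open component $W$ of $x$ in $\{u\ge u(x)\}$ were finite, this sum would be negative, which is impossible. If the open component of $x$ in $\{u\le u(x)\}$ is finite, the sum is positive, so the component contains $y$.

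Now let $x,x'$ lie in the set in (ii), with $s:=u(x)<t:=u(x')$. Let $\Gamma$ be given by Lemma~\ref{lem:circuits}-(ii) for $(y,\rho)$, $\ve=1/5$ and the function $v$ from (i). The pole lies outside the circuits of $\Gamma$ that enclose $x$ and $x'$. By the previous paragraph, the first of these contains a point with $u\le s$ and the second a point with $u\ge t$. Thus $t-s\le\osc_\Gamma v\le c_2(1/5)\sqrt{t-s}$.
\end{proof}

\begin{lemma}\label{lem:blowdown}
Suppose $\det A>0$. Then, $\prob$-a.s., for every $R\in\bbN$, as $n\to\infty$,
\begin{align*}
 u(x)-u(x')=\bar g\ln\frac{|x-y|_A}{|x'-y|_A}+o(1),
\end{align*}
uniformly over $(x,y),(x',y)\in P_n(R)$ and over all potentials $u$ with pole $y$.
\end{lemma}

\begin{proof}
Let $u_n$ be potentials with poles $y_n$, where $y_n/n\to\bar y$ along some sequence of integers $n$. Pick $w_n\in\Ci$ with $|w_n-y_n|=n$ and put $U_n:=u_n-u_n(w_n)$. By compactness it is enough to show that, along a further subsequence, $U_n\circ\lambda_n$ converges locally uniformly on $\bbR^2\setminus\{\bar y\}$ to $\bar g\ln|\cdot-\bar y|_A$ plus a constant.

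\emph{Step 1.} Apply Lemma~\ref{lem:apriori}-(ii) with $\rho=2^kn$ for finitely many $k\in\bbZ$. Consecutive annuli have a point of $\Ci$ in common, because $y_n$ is joined to infinity. So there is $c$ such that, for every $\ell>1$ and all large $n$,
\begin{align}\label{eq:growth}
 |U_n(x)|\le c\Big(1+\Big|\ln\frac{|x-y_n|}n\Big|\Big),\qquad x\in\Ci,\quad n/\ell\le|x-y_n|\le\ell n.
\end{align}
Fix $z\ne\bar y$ and $r:=|z-\bar y|/2$. By \eqref{eq:growth} and Lemma~\ref{lem:apriori}-(i), the energy of $U_n$ in $Q(nz,rn)$ is at most some $C_z$ for large $n$. For any $m\in\bbN$, one of the disjoint annuli $\Ann(nz,2^{-k}rn)$, $1\le k\le m$, thus carries energy at most $C_z/m$. As $U_n$ is harmonic in $Q(nz,rn)$, Lemma~\ref{lem:circuits}-(i) and the maximum principle give
\begin{align*}
 \limsup_{n\to\infty}\ \osc_{\Ci\cap Q(nz,2^{-m}rn)}U_n\le c_1\sqrt{C_z/m}.
\end{align*}
By Lemma~\ref{lem:circuits}-(iii), $\lambda_n(z)/n\to z$ locally uniformly. The Arzel\`a--Ascoli argument now yields a subsequence along which $U_n\circ\lambda_n$ converges locally uniformly on $\bbR^2\setminus\{\bar y\}$ to a continuous function $U$, and $|U(z)|\le c(1+|\ln|z-\bar y||)$.

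\emph{Step 2.} Let $\vp\in C_c^\infty(\bbR^2)$ be constant near $\bar y$. We claim that
\begin{align}\label{eq:weak}
 \int U\,\Delta_A\vp=\vp(\bar y).
\end{align}
Put $\vp_n:=\vp(\mathbf\Phi/n)$ on $\Ci$, and let $K$ be a compact neighbourhood of the support of $\partial\vp$ with $\bar y\notin K$. By Lemma~\ref{lem:sublinear}, for large $n$ the function $\vp_n$ has finite support, $\vp_n(y_n)=\vp(\bar y)$, and $L\vp_n=0$ outside $nK$. Summation by parts gives
\begin{align}\label{eq:tested}
 \sum_{x\in\Ci\cap nK}U_n(x)L\vp_n(x)=\sum_{x\in\Ci}\vp_n(x)LU_n(x)=\vp(\bar y).
\end{align}
Consider the random matrix $Z:=\frac12\sum_{e\ni0}\om(e)\,\mathbf V(e)\otimes\mathbf V(e)$. It vanishes on $\{0\notin\Ci\}$, and $\mean[Z]=A$ by \eqref{eq:AV}. We expand $\vp$ to second order about $\mathbf\Phi(x)/n$. The first order terms cancel in $L\vp_n(x)$, since $L\mathbf\Phi=0$. By Lemma~\ref{lem:sublinear}, the Hessian in the remainder is evaluated at points $x/n+o(1)$. Hence, uniformly in $x\in\Ci\cap nK$,
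\begin{align*}
 n^2L\vp_n(x)=\tr\big(\partial^2\vp(x/n)\,Z(\tau_x\om)\big)+o(1)\tr Z(\tau_x\om).
\end{align*}
On the same set $U_n(x)=U(x/n)+o(1)$. Inserting both into \eqref{eq:tested} and applying Lemma~\ref{lem:erg}-(i) gives \eqref{eq:weak}.

\emph{Step 3.} The function $\bar g\ln|\cdot-\bar y|_A$ is a fundamental solution of $\Delta_A$, so it also satisfies \eqref{eq:weak}. Let $W$ be the difference between $U$ and this function, written in the coordinates $A^{-1/2}(z-\bar y)$. Then $\int W\Delta\vp=0$ for all test functions $\vp$ that are constant near $0$. By Weyl's lemma, $W$ is harmonic on $\bbR^2\setminus\{0\}$. In polar coordinates, its angular Fourier coefficient of order $k\ne0$ is a combination of $r^k$ and $r^{-k}$. It vanishes, because $|W|\le c(1+|\ln r|)$. So $W=\alpha\ln r+\alpha'$, and a test function with $\vp(0)=1$ shows that $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
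(i) The statements about $\Ci$ are Lemma~\ref{lem:circuits}-(iii).

\emph{Step 1.} The difference of two potentials with pole $y$ is harmonic on $\Ci$. By Lemma~\ref{lem:blowdown}, its oscillation on $\{x\in\Ci:|x|=n\}$ tends to zero. By the maximum principle it is constant, and it vanishes at $y$. So there is at most one potential with pole $y$. By Lemma~\ref{lem:limitpoints}, $u_T^y$ therefore converges to a potential $u^y$. As the heat kernel is symmetric, the integral in \eqref{eq:def_a} equals $u_T^0(y)-u_T^y(0)+u^y_T(x)$. Thus $a$ exists, is symmetric, and
\begin{align}\label{eq:a_u}
 a(x,y)=u^y(x)+u^0(y)-u^y(0).
\end{align}

\emph{Step 2.} The function $b(x,y):=a(x,y)-\bar g\ln|x-y|_A$ is symmetric. By \eqref{eq:a_u} and Lemma~\ref{lem:blowdown}, it changes by $o(1)$, uniformly, when one of its arguments is moved and the pair stays in $P_n(2R)$. Let $(x,y),(x',y')\in P_n(R)$, and pick $w\in\Ci$ with $|w|=2Rn$. The chain $(x,y)$, $(w,y)$, $(w,y')$, $(x',y')$ shows that $\osc_{P_n(R)}b\to0$.

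Choose $x_n\in\Ci$ with $|x_n|=n$ and set $\kappa_n:=b(0,x_n)$. Then \eqref{eq:expansion} holds. For $n\le m\le2n$ we have $(0,x_m)\in P_n(2)$, so $\max_{n\le m\le2n}|\kappa_m-\kappa_n|\to0$. Summing over dyadic scales gives $\kappa_n=o(\ln n)$, and \eqref{eq:log} follows from \eqref{eq:expansion} with $n=|x|$.

(ii) If $a(0,\cdot)=\lim_Tu_T^0$ exists on the cluster of the origin, it is a potential by Lemma~\ref{lem:limitpoints}. Then \eqref{eq:green_pot} gives
\begin{align}\label{eq:g_a}
 g_{Q(n)}(0,0)=\Mean_0\big[a(0,X_{\tau_{Q(n)}})\big].
\end{align}
The exit point has norm $n+1$, and $g_{Q(n)}(0,0)/\ln n\to\infty$ by Lemma~\ref{lem:res}. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:killed}}
The expansion \eqref{eq:expansion} already determines the limiting exit distribution. Let $\det A>0$ and let $D$ be a Jordan domain. Denote by $\pi_n$ a point of $\partial D$ closest to $X_{\tau_{nD}}/n$; for a walk started in $nD$ the distance between the two is at most $1/n$. For $f\in C(\partial D)$ let $Hf$ be the solution of $\Delta_AHf=0$ in $D$ with boundary values $f$.

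\begin{lemma}\label{lem:exit}
$\prob_0$-a.s., for every Jordan domain $D$, and uniformly for $f$ in compact subsets of $C(\partial D)$,
\begin{align}\label{eq:exit}
 \lim_{n\to\infty}\ \max_{x\in\Ci\cap nD}\big|\Mean_x[f(\pi_n)]-Hf(x/n)\big|=0 .
\end{align}
\end{lemma}

\begin{proof}
The expression inside the modulus is linear in $f$ and bounded by $2\|f\|_\infty$. So it suffices to prove \eqref{eq:exit} for each $f$ in a set with dense linear span. It is trivial for constants. Let $f:=\bar g\ln|\cdot-w|_A$ with $w\notin\overline D$, so that $Hf=f$. For large $n$ the function $a(\cdot,\lambda_n(w))-\bar g\ln n-\kappa_n$ is harmonic in $nD$. By \eqref{eq:expansion} it equals $f(\cdot/n)+o(1)$, uniformly on the points of $\Ci$ within distance $1$ of $nD$. Optional stopping gives \eqref{eq:exit} for this $f$.

To see that these functions and the constants have dense span, change coordinates so that $A=\mathrm{Id}$, and identify $\bbR^2$ with $\mathbb C$. For $w=\rho\,\mathrm e^{i\theta}$ with $\rho$ large, $\ln|z-w|_A=\ln\rho-\operatorname{Re}\sum_{k\ge1}(z/w)^k/k$. Integrating against $\cos k\theta$ and $\sin k\theta$ shows that the closed span contains all harmonic polynomials. By the Walsh--Lebesgue theorem \cite[Section~6.3]{Ra95}, these are dense in $C(\partial D)$ for a Jordan domain $D$.
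\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:killed}]
(ii) By \eqref{eq:green_pot} and \eqref{eq:a_u}, $g_{nD}(x,y)=\Mean_x[a(X_{\tau_{nD}},y)]-a(x,y)$. There is $R$ such that $(X_{\tau_{nD}},y)\in P_n(R)$ for all $y\in\Ci\cap nK$. So \eqref{eq:expansion} gives, uniformly,
\begin{align*}
 a(X_{\tau_{nD}},y)=\bar g\ln n+\kappa_n+\bar g\ln|\pi_n-y/n|_A+o(1).
\end{align*}
The functions $\bar g\ln|\cdot-z|_A$, $z\in K$, form a compact subset of $C(\partial D)$, so Lemma~\ref{lem:exit} yields \eqref{eq:killed}. Applying \eqref{eq:expansion} to $a(x,y)$ gives the last assertion.

(i) For $\det A=0$ this is Lemma~\ref{lem:res}. For $\det A>0$ and $x=0$ it follows from \eqref{eq:killed} with $D=(-1,1)^2$, and for general $x$ by stationarity.
\end{proof}

\section{Moment conditions and their optimality}\label{sec:moments}

\subsection{Proof of Corollary~\ref{cor:moments}}
Here $\prob$ is only assumed to be stationary and ergodic, which is all that Lemmas~\ref{lem:erg} and~\ref{lem:trunc} require. Lower bounds on $A$ come from the following div--curl identity.

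\begin{lemma}\label{lem:divcurl}
Let $F\in\cG_\xi$, and let $J$ be an integrable field with $\dv J=0$ such that $F_1J_1$ and $F_2J_2$ are integrable. Then $\mean[F\cdot J]=\xi\cdot\mean[J]$.
\end{lemma}

\begin{proof}
Let $h_n(x):=f_n(x)-\xi\cdot x$ with $f_n$ from Lemma~\ref{lem:trunc}. Take $\vp\in C_c^\infty((-1,1)^2)$ with $\int\vp=1$ and put $\vp_n:=\vp(\cdot/n)$. Since $\dv J=0$, for large $n$,
\begin{align*}
 0=\sum_eJ\,\nabla(\vp_nh_n)=\sum_e\vp_n(e^-)\,J\,\nabla h_n+\sum_eh_n(e^+)\,J\,\nabla\vp_n .
\end{align*}
The last sum is $o(n^2)$, because $h_n=o(n)$, $\nabla\vp_n=O(1/n)$ and $J$ is integrable. By Lemmas~\ref{lem:erg} and~\ref{lem:trunc}, the preceding sum is $n^2(\mean[(F-\xi)\cdot J]+o(1))$.
\end{proof}

\begin{remark}\label{rem:usual}
Suppose the conductances have finite mean. The homogenized matrix is then usually defined by minimizing $\|\xi+(\phi\circ\tau_{e_i}-\phi)_i\|^2$ over bounded $\phi\colon\Omega\to\bbR$. Let $W$ be the limit of a minimizing sequence. It lies in the closure of $\cG_\xi$, and $(\om_iW_i)_i$ is integrable and divergence free. By Lemma~\ref{lem:divcurl}, $W$ is orthogonal to $\cG_0$. Hence $W=V^\xi$, and the two definitions agree.
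\end{remark}

\begin{lemma}\label{lem:flows}
Suppose that $S:=\{e:\om(e)\in I\}$ stochastically dominates Bernoulli bond percolation with parameter $p>1/2$. Then for every $\xi\in\bbR^2$ there are a bounded divergence free field and a bounded gradient field, both with mean $\xi$ and both vanishing outside $S$.
\end{lemma}

\begin{proof}
Let $N_n$ be the maximal number of edge-disjoint left-right crossings of $[0,2n]\times[0,n]$ in $S$. We recall why $\mean[N_n]\ge cn$ for large $n$, following the proof of \cite[Lemma~11.22]{Gr99}. At a parameter $p'\in(1/2,p)$, the probability that there is no crossing is at most $\mathrm e^{-cn}$, by duality and subcritical exponential decay. By \cite[Theorem~2.45]{Gr99}, Menger's theorem and domination, $\prob[N_n\le r]\le(p/(p-p'))^r\mathrm e^{-cn}$. Now take for $r$ a small multiple of $n$.

Select $N_n$ edge-disjoint self-avoiding crossings by a fixed rule. Let $\theta_n(\om,\cdot)\colon E_2\to\{-1,0,1\}$ be the sum of the unit flows along them from left to right, and define
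\begin{align*}
 J^n_i(\om):=n^{-2}\sum_{x\in\bbZ^2}\theta_n\big(\tau_{-x}\om,\{x,x+e_i\}\big).
\end{align*}
The fields $J^n$ are uniformly bounded and vanish outside $S$. The divergence of $\theta_n$ is bounded and is supported on the two vertical sides of the rectangle, so $|\dv J^n|\le c/n$. Moreover, $n^2\mean[J^n]$ is the expected sum of the displacements of the crossings. Hence $\mean[J_1^n]=2\mean[N_n]/n\ge c$ and $|\mean[J_2^n]|\le\mean[J_1^n]/2$.

A weak limit point of $(J^n)$ in $L^2(\prob)$ is therefore a bounded divergence free field that vanishes outside $S$, and its mean $j$ satisfies $j_1>0$ and $|j_2|\le j_1/2$. Exchanging the coordinates gives a second such field, whose mean $j'$ satisfies $j_2'>0$ and $|j_1'|\le j_2'/2$. As $j$ and $j'$ span $\bbR^2$, the first claim follows.

The dual edges crossing $S$ also dominate Bernoulli percolation with parameter $p$. So the same construction gives bounded stationary divergence free flows on these dual edges, with any prescribed mean. Assign to each edge of $\bbZ^2$ the flux of such a flow across it, from right to left. The resulting field has zero circulation around every face, so it is a gradient field. Its mean is that of the flow rotated by a right angle.
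\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
By \eqref{eq:I}, the gradient field of Lemma~\ref{lem:flows} belongs to $\cG_\xi$. So Assumption~\ref{ass} holds. Let $\xi\ne0$ and let $J$ be the divergence free field of Lemma~\ref{lem:flows}. For every $F\in\cG_\xi$, Lemma~\ref{lem:divcurl} and the Cauchy--Schwarz inequality give
\begin{align*}
 \xi\cdot\xi=\mean[F\cdot J]\le\|F\|\,\Big(\sum_{i=1}^2\mean\big[J_i^2/\om_i;\ \om_i\in I\big]\Big)^{1/2}.
\end{align*}
The last factor is finite by \eqref{eq:I}, so $\xi\cdot A\xi>0$.

In case (a) take $I=(0,\infty)$. In cases (b) and (c) take $I=[1/m,m]$ with $m$ large. For (c) we use the theorem of \cite{LSS97}: a percolation with a given finite range of dependence dominates a supercritical Bernoulli percolation as soon as its marginals are close enough to $1$.
\end{proof}

\subsection{Counterexamples}

\begin{theorem}\label{thm:sharp}
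\begin{enumerate}[(i)]
\item There is a stationary ergodic law with $0<\om(e)\le1$ and $\mean[\om(e)^{-q}]<\infty$ for all $q<1$, and another one with $\om(e)\ge1$ and $\mean[\om(e)^p]<\infty$ for all $p<1$, under each of which, almost surely, $a^\om(0,x)/\ln|x|$ has no limit in $(0,\infty)$.
\item For every positive sequence $\ve_n\to0$ there is a stationary ergodic law with $\mathrm e^{-1}\le\om(e)\le\mathrm e$ under which $\limsup_n|\kappa_n|/(\ve_n\ln n)=\infty$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The identity \eqref{eq:g_a} holds for any stationary law, provided $a(0,\cdot)$ exists. So it suffices to find environments in which $g_{Q(n)}(0,0)/\ln n$ tends to $\infty$, respectively to $0$. Let $(\zeta_k)_{k\in\bbZ}$ be i.i.d.\ with $\prob[\zeta_0>t]=1/t$ for $t\ge1$. In both examples the vertical edges have conductance $1$.

In the first, put $\om(\{x,x+e_1\}):=1/\zeta_{x_1}$. With $b_m:=\mean[\zeta_0;\zeta_0\le m]$, the field $F=(\zeta_0\ind_{\{\zeta_0\le m\}}/b_m,\,0)$ belongs to $\cG_{e_1}$, and $\|F\|^2=1/b_m\to0$. So $\det A=0$, and Theorem~\ref{thm:killed}-(i) gives the limit $\infty$.

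In the second, put $\om(\{x,x+e_1\}):=\zeta_{x_2}$. In the environment $\om\wedge m$ linear functions are harmonic. By Remark~\ref{rem:usual}, its effective conductivity is diagonal with entries $\mean[\zeta_0\wedge m]$ and $1$. By the Dirichlet principle, $g_{Q(n)}(0,0)$ is non-increasing in the conductances. Theorem~\ref{thm:killed}-(i) therefore gives
\begin{align*}
 \limsup_{n\to\infty}\frac{g^\om_{Q(n)}(0,0)}{\ln n}\le\frac1{2\pi\sqrt{\mean[\zeta_0\wedge m]}},
\end{align*}
and the right-hand side tends to $0$ as $m\to\infty$.

(ii) Choose increasing integers $n_k$ with $\ve_{n_k}\le8^{-k}$ and $\ln n_k\ge8^k$. Let $\sigma_k(x)$, $k\ge1$, $x\in\bbZ^2$, be independent uniform signs, and let $s_k(x)$ be the sign of the sum of $\sigma_k$ over $Q(x,\ell_k)$, where $\ell_k\in\bbN$. This sum has an odd number of terms and is of order $\ell_k$, while the sums at two fixed points differ by order $\sqrt{\ell_k}$. So we can choose $\ell_k$ such that $s_k$ is constant on $Q(n_k)$ with probability at least $1-2^{-k}$. Put
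\begin{align*}
 \om(e):=\exp\Big(\sum_{k\ge1}2^{-k}s_k(e^-)\Big).
\end{align*}
This is a factor of an i.i.d.\ field, hence ergodic, and Corollary~\ref{cor:moments} applies to it.

Let $B_k:=(-n_k,n_k)^2$. By the Borel--Cantelli lemma, a.s.\ for all large $k$, every $s_j$ with $j\ge k$ is constant on $Q(n_k)$. In that case $g_{B_k}(0,0)=\mathrm e^{-T_k}G_k$, where $T_k:=\sum_{j\ge k}2^{-j}s_j(0)$ and $G_k$ is the same Green kernel for the environment built from $s_1,\dots,s_{k-1}$ only. The variable $T_k$ is uniform on $[-2^{1-k},2^{1-k}]$ and independent of $G_k$. Hence
\begin{align*}
 \prob\Big[\big|\ln\big(G_k/(\bar g\ln n_k)\big)-T_k\big|\le4^{-k}\Big]\le2^{-k}.
\end{align*}
By the Borel--Cantelli lemma again, $|g_{B_k}(0,0)-\bar g\ln n_k|\ge c\,4^{-k}\ln n_k$ for all large $k$. By \eqref{eq:killed} the left-hand side is $|\kappa_{n_k}|+O(1)$. Since $4^{-k}\ln n_k\to\infty$, we conclude that $|\kappa_{n_k}|\ge c\,2^k\ve_{n_k}\ln n_k$ for all large $k$.
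\end{proof}

\end{document}
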